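\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,xcolor,tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Property}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\boxxx}[1]{\begin{center}\fbox{\begin{minipage}{13cm}#1\smallskip\end{minipage}}\end{center}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stwo}{\Sigma_2^p}
\newcommand{\Sth}{\Sigma_3^p}

\title{Complexity of the Unitary Multilevel Critical Node Problem:\\ Trees, Subcubic Graphs and Forbidden Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Multilevel Critical Node problem (MCN), a defender vaccinates vertices of a graph, an attacker infects others, and the defender then protects vertices to contain the infection. The problem is known to be $\Sth$-complete on trees with binary-encoded weights and on general graphs with unit weights. We determine its complexity when the weights are unitary and the graph is restricted as well. MCN remains $\Sth$-complete on bipartite graphs of maximum degree three and arbitrarily large girth, and it is $\Stwo$-complete on trees of maximum degree three. Unless the polynomial hierarchy collapses, neither the degree nor the level can be improved. We also prove $\Sth$-completeness on claw-free graphs and on split graphs. This yields a dichotomy between $\Sth$-completeness and membership in $\Stwo$ for every class defined by finitely many forbidden subgraphs, and for every class defined by one forbidden induced subgraph.
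\end{abstract}

\section{Introduction}

\paragraph{Multilevel Critical Node}
A network can be defended against a spreading threat both before and after the threat appears. The Multilevel Critical Node problem of Baggio et al.~\cite{Baggio} combines the two options in a game on a graph $G=(V,E)$. We study its original \emph{unitary} version, in which $G$ is undirected and every cost and benefit equals one. The defender \emph{vaccinates} a set $D$, the attacker \emph{attacks} a set $I$, and the defender \emph{protects} a set $P$. A vertex is \emph{infected} if it can be reached from $I$ in $G-(D\cup P)$. All other vertices are \emph{saved}.

\boxxx{\textbf{MCN}:\\
{\sc instance}: A graph $G=(V,E)$ and non-negative integers $\Omega,\Phi,\Lambda,K$.\\
{\sc question}: Is there $D\subseteq V$ with $|D|\le\Omega$ such that, for every $I\subseteq V\setminus D$ with $|I|\le\Phi$, some $P\subseteq V\setminus(D\cup I)$ with $|P|\le\Lambda$ saves at least $K$ vertices?}

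Given $D$ and $I$, the \emph{defender wins} if such a $P$ exists, and the \emph{attacker wins} otherwise. Two subgames have $D=\emptyset$. {\sc Attack-Protect} asks whether the attacker has a winning attack, and {\sc Protect} asks whether the defender wins against a given attack.

\paragraph{Contributions}
Nabli, Carvalho and Hosteins~\cite{NCH} proved that the weighted game is $\Sth$-complete on trees. Their proof stores a formula in exponentially large weights. Boggio Tomasaz, Carvalho, Cordone and Hosteins~\cite{BCCH} later proved $\Sth$-completeness with unit weights on general graphs. To our knowledge, the complexity of the unitary game was not known on graphs of bounded degree, and on trees not even NP-hardness was known. We settle both cases. A graph is \emph{subcubic} if its maximum degree is at most three.
\begin{itemize}
\item MCN is $\Sth$-complete on subcubic bipartite graphs of girth at least $g$, for every fixed $g$ (Theorem~\ref{th:subcubic}).
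\item MCN is $\Stwo$-complete on subcubic trees (Theorem~\ref{th:trees}).
\end{itemize}
We then determine which forbidden subgraphs bring the game down from the third level.
\begin{itemize}
\item For a finite set $\mathcal H$ of graphs, MCN on $\mathcal H$-subgraph-free graphs is in $\Stwo$ if some member of $\mathcal H$ is a disjoint union of paths and subdivided claws. Otherwise it is $\Sth$-complete (Theorem~\ref{th:subgraph}).
\item For a graph $H$, MCN on graphs with no induced $H$ is in $\Stwo$ if $H$ is an induced subgraph of $P_4+kP_1$ for some $k$. Otherwise it is $\Sth$-complete (Theorem~\ref{th:induced}).
\end{itemize}
Here $P_n$ is the path on $n$ vertices, $+$ denotes disjoint union, and the claw is $K_{1,3}$. The same reductions classify the two subgames; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{l|ll|ll}
\toprule
& \textbf{Subcubic trees} & \textbf{Subcubic, large girth} & \textbf{Claw-free} & \textbf{Split}\\
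& \multicolumn{2}{c|}{\emph{Section~\ref{sec:sub}}} & \multicolumn{2}{c}{\emph{Section~\ref{sec:dense}}}\\
\midrule
{\sc Protect} & \textcolor{gray}{Polynomial} & NP-complete & NP-complete & \textcolor{gray}{NP-complete}\\
{\sc Attack-Protect} & NP-complete & $\Stwo$-complete & $\Stwo$-complete & $\Stwo$-complete\\
MCN & $\Stwo$-complete & $\Sth$-complete & $\Sth$-complete & $\Sth$-complete\\
\bottomrule
\end{tabular}
\caption{Complexity with unit costs and benefits. The gray entries are from~\cite{NCH}.}
\label{tab}
\end{table}

\paragraph{Paper Organization}
Section~\ref{sec:lit} discusses earlier work and the ideas we take from it. Section~\ref{sec:qoss} introduces a quantified subset sum problem with small numbers. Section~\ref{sec:sub} reduces it to MCN by a single construction that covers both subcubic graphs and trees. Section~\ref{sec:dense} treats claw-free and split graphs, and Section~\ref{sec:limits} proves the two dichotomies.

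\section{Related literature}\label{sec:lit}

\paragraph{The protection stage}
With one attacked vertex, {\sc Protect} is the {\sc Firebreak} problem of Barnetson et al.~\cite{Firebreak}, which is NP-complete on split and bipartite graphs and polynomial for bounded treewidth. We use the following extension to arbitrary attacks.

\begin{lem}[{\cite[Lemma 6.1 of the arXiv version]{NCH}}]\label{lem:tw}
On every class of graphs of bounded treewidth, {\sc Protect} is solvable in polynomial time.
\end{lem}

Deleting vertices does not increase treewidth. On such a class, {\sc Attack-Protect} is therefore in NP and MCN is in $\Stwo$.

\paragraph{Interdiction and fortification games}
Besides MCN, the paper~\cite{BCCH} classifies fortification versions of knapsack, flow and path problems. Gr\"une, Johannes, Orlin and Wulf~\cite{GJOW} give general completeness theorems for protection-interdiction games built on NP-complete problems. Those theorems do not address MCN on trees, where the last level is polynomial. A common way to control the players in a unitary game is to make certain moves far more valuable than all others, as in~\cite{NCH,BCCH}. We do this in Section~\ref{sec:dense}. In a subcubic graph, three protections isolate any attacked vertex, so Section~\ref{sec:sub} uses a different mechanism.

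\paragraph{Knapsack problems with small numbers}
Caprara, Carvalho, Lodi and Woeginger~\cite{CCLW} showed that knapsack interdiction is NP-complete in unary encoding. Our use of Sidon-type numbers, whose sums identify their summands, follows their approach. Knapsack with precedence constraints is strongly NP-hard by a classical reduction from {\sc Clique}~\cite{GJ,JN}. Lemma~\ref{lem:qoss} adds quantifiers to these two ideas. The correspondence between closed sets and minimum cuts, which guides our gadgets for precedence constraints, goes back to Picard~\cite{Picard}.

\paragraph{Forbidden subgraphs}
Johnson et al.~\cite{Framework} developed a framework that turns hardness on subdivided subcubic graphs and tractability for bounded treewidth into a dichotomy for forbidden subgraphs. Theorem~\ref{th:subgraph} follows their argument.

\section{Ordered subset sums}\label{sec:qoss}

We start from the following results of Stockmeyer and Wrathall~\cite{Stockmeyer,Wrathall} and their NP and coNP cases~\cite{GJ}. For $\varphi$ in 3CNF, deciding $\exists X\,\forall Y\,\exists Z\,\varphi$ is $\Sth$-complete. It is $\Pi_2^p$-complete if $X=\emptyset$, and NP-complete if $X=Y=\emptyset$. For $\varphi$ in 3DNF, deciding $\exists X\,\forall Y\,\varphi$ is $\Stwo$-complete, and coNP-complete if $X=\emptyset$.

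\boxxx{\textbf{Quantified Ordered Subset Sum (QOSS)}:\\
{\sc instance}: Disjoint sets $X,Y$ of Boolean variables; a non-empty set $O$ of items, including a separate item $o_\ell$ for each literal $\ell$ over $X\cup Y$; a set $R$ of ordered pairs of distinct items, called requirements; positive integer sizes $s_o$ and a positive integer target $T$, all in unary.\\
{\sc question}: Is there an assignment of $X$ such that, for every assignment of $Y$, some closed and allowed set $S\subseteq O$ has total size $s(S)=T$?}

A set $S$ is \emph{closed} if $o\in S$ and $(o,o')\in R$ imply $o'\in S$. It is \emph{allowed} if it contains no item $o_\ell$ with $\ell$ false. A closed and allowed set whose size equals the target is a \emph{solution} for the assignment.

\begin{lem}\label{lem:qoss}
QOSS is $\Sth$-hard. It is $\Pi_2^p$-hard if $X=\emptyset$, and NP-hard if $X=Y=\emptyset$. Restricted to $R=\emptyset$, it is $\Stwo$-hard, and coNP-hard if also $X=\emptyset$.
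\end{lem}
\begin{proof}
Take $\exists X\,\forall Y\,\exists Z\,\varphi$ with $\varphi$ in 3CNF. Build a graph $J$ whose vertices are labeled by literals and arranged in groups. Each variable has a group with its two literals, and each clause has a group with its own literals. Two vertices are adjacent if they are in different groups and their labels are not complementary. Let $k$ be the number of groups and $b=|V(J)|^2$.

The items are the vertices of $J$, of size $b$, and the edges of $J$, of size $1$. Each edge requires its two ends. The item $o_\ell$ is the vertex labeled $\ell$ in the group of its variable, and $T=kb+\binom k2$. Both $|E(J)|$ and $\binom k2$ are smaller than $b$. Hence a closed set of size $T$ has $k$ vertices and $\binom k2$ edges, that is, it is a $k$-clique. A $k$-clique consists of an assignment of all variables and one true literal from each clause. Thus an assignment of $X\cup Y$ has a solution exactly when it extends to a satisfying assignment. This proves the first three claims.

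Now take $\exists X\,\forall Y\,\varphi$ with $\varphi$ in 3DNF. We may assume that each term has three distinct literals, by repeatedly replacing a shorter term $t$ with $(t\wedge y)\vee(t\wedge\bar y)$ for a new $y\in Y$. Number the literals $1,\dots,m$, let $b=3m^3+1$, and give the item of literal $i$ the size
\[
s_i=i+i^2b+i^3b^2+b^3 .
\]
Let $T=1+2\sum_{i=1}^m s_i$. For each term $\{i,j,k\}$, add an item of size $T-s_i-s_j-s_k$. There are no requirements.

Each term item is larger than $T/2$, and the literal items together are smaller than $T/2$. A set of size $T$ therefore consists of one term $\{i,j,k\}$ and literal items of total size $s_i+s_j+s_k$. All literal sizes lie strictly between $b^3$ and $\frac43b^3$, so there are exactly three such items. Adding three literal sizes causes no carry in base $b$. The three indices thus have the same first three power sums as $i,j,k$, and by Newton's identities they are $i,j,k$. Hence an assignment has a solution exactly when it satisfies a term.
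\end{proof}

From now on, QOSS instances are \emph{normalized} as follows. Multiply all sizes and $T$ by $|R|+3$, and let $A$ be the resulting total size. Add to $O$ an item $o^*$ that occurs in no requirement, and replace the target by $d$, where
\[
s_{o^*}=(|X|+1)A,\qquad d=T+s_{o^*}.
\]
Since $d>A$, every solution contains $o^*$, so the answer is unchanged. We have $s_o\ge|R|+3$ for every item, $d\ge3$, and $2(|X|+|Y|)\le A<d$.

\section{Subcubic graphs and trees}\label{sec:sub}

In a subcubic graph, $3\Phi$ protections suffice to isolate the whole attack. We give the defender only $3\Phi-d$. She must save $d$ protections by abandoning parts of the graph, and she can afford one unit of length for each protection saved. Under correct play, the parts that achieve this rate are the closed and allowed sets of items, and no part does better. She must then solve an exact subset sum.

\subsection{The construction}

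Fix a normalized QOSS instance and let $\eps=1/(4d)$. We first build a \emph{skeleton} $\Gamma$, a subcubic graph with edge lengths $\lambda(e)\ge0$. Some of its vertices are called \emph{terminals}. Each item $o$ owns a set $E_o$ of edges, and these sets are disjoint. See Figure~\ref{fig}.

\begin{itemize}
\item Each item $o$ has a \emph{spine}, a path whose edges have length $0$ and belong to $E_o$. Each spine vertex has exactly one edge outside the spine. Thus every edge to a spine listed below uses a new spine vertex.
\item For each $(o,o')\in R$, create a vertex $t$, called a \emph{hub}. Join $t$ to the spine of $o$ by an edge of length $1$, which belongs to $E_o$. Join $t$ to the spine of $o'$ and to a new terminal by two edges of length $0$, which belong to $E_{o'}$.
\item For each literal $\ell$, create a hub $t_\ell$, a vertex $m_\ell$ and terminals $u_\ell,a_\ell$. Join $t_\ell$ to the spine of $o_\ell$ by an edge of length $0$. Add edges $t_\ell u_\ell$, $t_\ell m_\ell$ and $m_\ell a_\ell$ of lengths $\eps$, $1-\eps$ and $1$. These four edges belong to $E_{o_\ell}$.
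\item A \emph{tooth} is an edge of length $1$ from a spine to a new terminal. Add teeth to the spine of $o$, and to $E_o$, until $\lambda(E_o)=s_o$. Since $s_o\ge|R|+3$, every item gets a tooth.
\item For each $y\in Y$, add an edge $a_ya_{\bar y}$ of length $3/2$.
\item For each $x\in X$, create a terminal $b_x$. For $\ell\in\{x,\bar x\}$, create a vertex $w_\ell$ and join it to $a_\ell$, to $b_x$ and to a new leaf by edges of length $3/4$.
\item A \emph{ray} is an edge of length $1+\eps$ from a terminal to a new leaf. Add rays until every terminal has degree three. Let $n_3$ be the number of vertices of degree three at this point. Add $d+n_3$ new terminals, called \emph{fillers}, each with three rays.
\item Every component now has at least two rays. Order the components. For each consecutive pair, identify the leaf of a ray in one with the leaf of a ray in the other, using no ray twice. Every filler keeps a \emph{pendant} ray, one that still ends in a leaf.
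\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[term/.style={circle,fill,inner sep=2pt},v/.style={circle,draw,fill=white,inner sep=1.7pt},font=\small]
\draw[very thick] (-0.3,2)--(2.3,2) (-0.3,0)--(2.3,0) (4,0)--(5.6,0);
\node[left] at (-0.3,2) {$o$}; \node[left] at (-0.3,0) {$o'$}; \node[right] at (5.6,0) {$o_x$};
\draw (1,2)--node[left]{$1$}(1,1)--(1,0) (1,1)--(2,1);
\foreach \x in {0,2}{
 \draw (\x,2)--node[right]{$1$}(\x,2.8) (\x,0)--node[right]{$1$}(\x,-0.8);
 \node[term] at (\x,2.8){}; \node[term] at (\x,-0.8){};}
\foreach \x in {0,1,2}{\node[v] at (\x,2){}; \node[v] at (\x,0){};}
\node[v,label=left:{$t$}] at (1,1){}; \node[term] at (2,1){};
\draw (4.8,0)--(4.8,1)--node[left]{$\eps$}(4.8,2);
\draw (4.8,1)--node[above]{$1-\eps$}(6.2,1)--node[above]{$1$}(7.3,1)--node[above]{$\frac34$}(8.5,1)--node[above]{$\frac34$}(9.7,1)--node[above]{$\frac34$}(10.9,1)--node[above]{$\frac34$}(12.1,1);
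\draw[dashed] (12.1,1)--(12.9,1);
\draw (8.5,1)--node[right,pos=0.75]{$\frac34$}(8.5,2.3) (10.9,1)--node[right,pos=0.75]{$\frac34$}(10.9,2.3);
\node[v] at (4.8,0){}; \node[v,label=left:{$t_x$}] at (4.8,1){}; \node[term,label=above:{$u_x$}] at (4.8,2){};
\node[v,label=below:{$m_x$}] at (6.2,1){}; \node[term,label=below:{$a_x$}] at (7.3,1){};
\node[v,label=below:{$w_x$}] at (8.5,1){}; \node[term,label=below:{$b_x$}] at (9.7,1){};
\node[v,label=below:{$w_{\bar x}$}] at (10.9,1){}; \node[term,label=below:{$a_{\bar x}$}] at (12.1,1){};
\node[v] at (8.5,2.3){}; \node[v] at (10.9,2.3){};
\end{tikzpicture}
\caption{Parts of the skeleton: a requirement $(o,o')$ on the left and a variable $x\in X$ on the right. Terminals are black, spines are thick, and unlabeled solid edges have length $0$. Rays are omitted.}
\label{fig}
\end{figure}

The skeleton is connected and subcubic, and it is a tree if $R=\emptyset$. Every length is a multiple of $\eps$. Let $U$ be the set of all terminals other than the $a_\ell$ and the $b_x$.

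Fix an odd constant $q\ge3$, and let $N=|V(\Gamma)|+q|E(\Gamma)|$ and $M=8dN$. The graph $G=(V,E)$ is obtained by subdividing each edge $e$ of $\Gamma$ with $M\lambda(e)+q$ new vertices, the \emph{interior} of $e$. We set
\[
\Omega=|X|,\qquad \Phi=|U|+|X|+|Y|,\qquad \Lambda=3\Phi-d,\qquad K=|V|-(Md+N).
\]
So the defender wins if she can limit the infection to $Md+N$ vertices. The construction takes polynomial time, and $d+n_3\le\Phi\le N$. Since $M\eps=2N$, every edge of $\Gamma$ becomes a path of even length greater than $q$. This gives the following.

\begin{prop}\label{prop:shape}
$G$ is connected, bipartite and subcubic. Its cycles are longer than $q$, and its vertices of degree three are at distance more than $q$ from each other. If $R=\emptyset$, then $G$ is a tree.
\end{prop}

The \emph{proper vaccination} for an assignment of $X$ consists of the vertices $w_\ell$ with $\ell$ false. The \emph{proper attack} for an assignment of $X\cup Y$ is $U\cup\{a_\ell:\ell\text{ true}\}$. These sets have sizes $\Omega$ and $\Phi$. The players are free to choose any other vertices of $G$, and we must show that this never helps them.

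\subsection{The protection stage}

Let $D$ be any vaccination. An edge of $\Gamma$ is \emph{broken} if its interior meets $D$, and $\Gamma_D$ is $\Gamma$ without the broken edges. An attack $I$ is \emph{regular} if it consists of exactly $\Phi$ vertices of $\Gamma$, each of degree three in $\Gamma_D$.

Let $I$ be regular and $F\subseteq E(\Gamma_D)$. A vertex of $\Gamma$ outside $D\cup I$ is \emph{mixed} if it is incident with both an edge of $F$ and an edge of $E(\Gamma_D)\setminus F$. The \emph{gain} and the \emph{surplus} of $F$ are
\[
\gamma(F)=\sum_{v\in I}\deg_F(v)-\#\{\text{mixed vertices}\},\qquad \sigma(F)=\gamma(F)-\lambda(F).
\]
The gain counts the protections saved by abandoning $F$.

\begin{lem}\label{lem:gain}
Let $I$ be a regular attack after the vaccination $D$.
\begin{itemize}
\item[(a)] If $D\subseteq V(\Gamma)$ and some $F$ satisfies $\gamma(F)\ge d\ge\lambda(F)$, then the defender wins.
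\item[(b)] If the defender wins, then some $F\subseteq E(\Gamma_D)$ satisfies $\gamma(F)\ge d\ge\lambda(F)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Protect all mixed vertices. For each $v\in I$ and each edge $e\notin F$ at $v$, also protect the neighbor of $v$ in the interior of $e$. This uses $3\Phi-\gamma(F)\le\Lambda$ vertices. The infection cannot enter the interior of an edge outside $F$. Hence at most $M\lambda(F)+N\le Md+N$ vertices are infected.

(b) Fix a winning protection $P$. Let $F$ consist of the unbroken edges that have at most one saved interior vertex. At least $M\lambda(F)$ vertices are infected, so $\lambda(F)\le d+N/M<d+\eps$. Both $\lambda(F)$ and $d$ are multiples of $\eps$, and therefore $\lambda(F)\le d$.

For $e\in E(\Gamma_D)\setminus F$ and an infected end $v$ of $e$, let $p(v,e)$ be the saved interior vertex of $e$ nearest to $v$. It is unvaccinated and has an infected neighbor, so it is protected. Since $e$ has at least two saved interior vertices, different pairs $(v,e)$ give different vertices. The pairs with $v\in I$ account for $3\Phi-\sum_{v\in I}\deg_F(v)$ protected vertices. Each mixed vertex $v$ accounts for one more:
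\begin{itemize}
\item If $v$ is infected, take $p(v,e)$ for an unbroken edge $e\notin F$ at $v$.
\item If $v$ is protected, take $v$.
\item Otherwise, $v$ has no infected neighbor. Take its neighbor $z$ in the interior of an edge of $F$. All other interior vertices of that edge are infected, so $z$ is protected.
\end{itemize}
Every edge has at least three interior vertices, so all the vertices taken are distinct. Hence $3\Phi-\gamma(F)\le|P|\le3\Phi-d$.
\end{proof}

To bound the surplus, we group edges into disjoint \emph{cells} of three kinds.
\begin{itemize}
\item A \emph{simple cell} is a single ray, tooth, edge $m_\ell a_\ell$ or edge $a_ya_{\bar y}$. Its length is at least $1$.
\item A \emph{hub cell} consists of two edges at a hub: the edge to its terminal and the edge of length $1$ or $1-\eps$. Its total length is $1$, and its \emph{center} is the hub.
\item A \emph{claw cell} consists of the three edges at a vertex $w_\ell$, which is its center.
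\end{itemize}
An edge that lies in no cell has length $0$ and has no terminal as an end.

A set $I$ of unvaccinated terminals is \emph{safe} if the following holds for every cell that meets $j\ge1$ vertices of $I$. Its center, if it has one, is unvaccinated. If it is a simple cell or a hub cell, then $j=1$ and none of its edges is broken. If it is a claw cell, then its $j$ edges at $I$ and at least one further edge are unbroken. Subsets of safe sets are safe, and a safe set of size $\Phi$ is a regular attack.

For such an attack and a cell $c$, let $\sigma_c$ be $\sum_{v\in I}\deg_{F\cap c}(v)-\lambda(F\cap c)$, decreased by $1$ if $c$ has a mixed center. Then
\begin{equation}\label{eq:cells}
\sigma(F)=\sum_c\sigma_c-\#\{\text{mixed vertices that are not centers}\}.
\end{equation}

\begin{lem}\label{lem:safe}
Suppose that the defender wins against a safe attack of size $\Phi$. Then there is a set $F$ of unbroken edges such that:
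\begin{itemize}
\item[(i)] $\lambda(F)=d$, every cell has $\sigma_c=0$, and every mixed vertex is a center;
\item[(ii)] $F\subseteq\bigcup_oE_o$, and each tooth and each edge $m_\ell a_\ell$ in $F$ has its terminal attacked.
\end{itemize}
\end{lem}
\begin{proof}
Take $F$ from Lemma~\ref{lem:gain}(b), so that $\sigma(F)\ge0$. We claim that $\sigma_c\le0$ for every cell. If no edge of $F\cap c$ meets $I$, then $\sigma_c\le-\lambda(F\cap c)$. Otherwise there are three cases.
\begin{itemize}
\item For a simple cell, $\sigma_c=1-\lambda(c)\le0$.
\item For a hub cell, either both edges are in $F$ or the center is mixed. In both cases $\sigma_c\le0$.
\item For a claw cell with $j\le2$ attacked terminals, either the center is mixed and $\sigma_c\le j/4-1$, or all its unbroken edges are in $F$ and $\sigma_c\le j-\frac34(j+1)$. In both cases $\sigma_c<0$.
\end{itemize}
So every term in~\eqref{eq:cells} is zero. Then $\gamma(F)=\lambda(F)=d$, which proves (i). The bounds above are strictly negative for a ray in $F$, an edge $a_ya_{\bar y}$ in $F$, a claw cell with an edge in $F$, and a simple cell in $F$ with no attacked terminal. This proves (ii).
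\end{proof}

\begin{lem}\label{lem:proper}
After the proper vaccination and the proper attack for an assignment of $X\cup Y$, the defender wins if and only if this assignment has a solution.
\end{lem}
\begin{proof}
Let $S$ be a solution and $F=\bigcup_{o\in S}E_o$. Then $\lambda(F)=d$ and no spine vertex is mixed. A tooth in $F$ contributes $1$ to both gain and length. If $o_\ell\in S$, then $\ell$ is true and $a_\ell$ is attacked, so the four edges created for $\ell$ contribute $2$ to both. The edges of a requirement $(o,o')$ contribute $1$ to both if $o,o'\in S$. If only $o'$ is in $S$, they contribute length $0$ and gain $1-1=0$, because the hub is mixed. Since $S$ is closed, there is no other contribution. Thus $\gamma(F)=d$, and Lemma~\ref{lem:gain}(a) applies.

Conversely, suppose that the defender wins. The proper attack is safe, so we may take $F$ from Lemma~\ref{lem:safe}. No spine vertex is mixed. Hence, for each item, $F$ contains either all or none of the edges that meet its spine. Let $S$ be the set of items for which it contains all of them.

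Let $(o,o')\in R$ with $o\in S$. The edge of length $1$ at the corresponding hub is in $F$, so $\sigma_c=0$ implies that the hub is not mixed. Its edge to the spine of $o'$ is then in $F$, and $o'\in S$. Thus $S$ is closed.

A hub $t_\ell$ is not mixed, since otherwise its cell would have $\sigma_c\le(1-\eps)-1<0$. The vertex $m_\ell$ is not mixed either. So the four edges created for $\ell$ are all in $F$ if $o_\ell\in S$, and none of them is in $F$ otherwise. In the first case $a_\ell$ is attacked by (ii), so $\ell$ is true. Thus $S$ is allowed.

Finally, we have shown that an edge of positive length in $E_o$ lies in $F$ exactly when $o\in S$. Hence $s(S)=\lambda(F)=d$.
\end{proof}

\subsection{The attack stage}

In this subsection, $D$ is the proper vaccination for an assignment of $X$, and $I$ is a winning attack of size $\Phi$. The fillers let the defender exploit any surplus of at least $1/4$.

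\begin{prop}\label{prop:surplus}
The attack $I$ is regular. Moreover, no set $F$ without rays has $\lambda(F)\le d$ and $\sigma(F)\ge1/4$.
\end{prop}
\begin{proof}
Let $j$ be the number of attacked vertices of degree at most two in $G$. Since $\Phi\ge d+n_3$, at least $d-j$ fillers are attacked.

Suppose that $j\ge1$. Choose $\max\{d-j,0\}$ attacked fillers. Let $W$ consist of $I$ and all vertices on one pendant ray of each chosen filler. At most $3\Phi-d$ edges leave $W$, so the defender can confine the infection to $W$. She then wins, because
\[
|W|\le\Phi+(d-1)(1+\eps)M+N\le N+(d-\tfrac34)M+N\le Md+N .
\]
Hence $j=0$. So $I$ is regular and contains at least $d$ fillers.

Now suppose that a set $F$ as in the statement exists. Then $\gamma(F)>0$. If $\gamma(F)\ge d$, the defender wins by Lemma~\ref{lem:gain}(a). Otherwise, add to $F$ one pendant ray from each of $d-\gamma(F)$ attacked fillers. The new set has gain $d$ and length at most
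\[
\gamma(F)-\tfrac14+(d-\gamma(F))(1+\eps)\le d-\tfrac14+d\eps=d .
\]
Again the defender wins, a contradiction.
\end{proof}

\begin{lem}\label{lem:attack}
The attack $I$ is the proper attack for some extension of the assignment of $X$ to $X\cup Y$.
\end{lem}
\begin{proof}
We first apply Property~\ref{prop:surplus} to single edges. For $y\in Y$, at most one of $a_y,a_{\bar y}$ is attacked, since otherwise their edge has surplus $1/2$. For $x\in X$, let $\ell$ be its false literal. If $a_\ell$ or $b_x$ were attacked, its edge to the vaccinated vertex $w_\ell$ would have surplus $1/4$. If $w_{\bar\ell}$ were attacked, its edge to the leaf would have surplus $1/4$. So among $a_x,a_{\bar x},b_x,w_x,w_{\bar x}$, only $a_{\bar\ell}$ can be attacked.

Call spine vertices and hubs \emph{inner}. Every vertex of degree three not yet considered is inner or belongs to $U$. Let $h$ be the number of attacked inner vertices and $k=|U\setminus I|$. Then
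\[
\Phi=|I|\le h+(|U|-k)+|X|+|Y|,
\]
so $h\ge k$. If $h=0$, then $k=0$ and equality holds, which proves the lemma. Suppose that $h\ge1$.

The edge sets $F_1=E_{o^*}$ and $F_2=\bigcup_{o\ne o^*}E_o$ have no vertex in common, and each has length at most $d$. Let $h_i$ count the attacked inner vertices that meet $F_i$, and let $k_i$ count the vertices of $U\setminus I$ that meet $F_i$. We have $h_1+h_2=h\ge\max\{1,k_1+k_2\}$. Hence $h_i\ge\max\{1,k_i\}$ for some $i$, which we fix.

An inner vertex or a vertex $m_\ell$ that meets $F_i$ has all its edges in $F_i$. A terminal that meets $F_i$ has exactly one edge in it, and contributes $1$ to the gain if attacked and $-1$ otherwise. By construction, $\lambda(F_i)$ equals the number of these terminals. Therefore
\[
\sigma(F_i)=3h_i-2k_i-2r,
\]
where $r\le d$ is the number of unattacked terminals $a_\ell$ that meet $F_i$.

For each of these $r$ literals, delete $t_\ell m_\ell$ and $m_\ell a_\ell$ from $F_i$. This lowers the length by $2-\eps$ and leaves the gain unchanged. Indeed, $a_\ell$ is no longer mixed, while $t_\ell$ becomes mixed if it is unattacked and loses one incident edge if it is attacked. The resulting set has surplus
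\[
3h_i-2k_i-r\eps\ \ge\ h_i-\tfrac14\ \ge\ \tfrac34,
\]
contrary to Property~\ref{prop:surplus}.
\end{proof}

\subsection{The vaccination stage}

Vaccinating a vertex $w_\ell$ deprives the attacker of two terminals, while any other vertex deprives him of at most one. A vaccination that is not proper therefore leaves him a spare terminal, and this is enough for him to make $o^*$ unusable.

\begin{lem}\label{lem:vacc}
If $|D|\le\Omega$ and $D$ is not a proper vaccination, then the attacker has a winning attack.
\end{lem}
\begin{proof}
Let $I_0$ consist of all terminals except the $a_{\bar y}$ with $y\in Y$. Then $|I_0|=\Phi+2|X|$, and each simple cell or hub cell meets exactly one vertex of $I_0$. Remove terminals from $I_0$ in the following order.
\begin{enumerate}
\item For each $w_\ell\in D$, remove both terminals of its claw cell.
\item Remove each vaccinated terminal.
\item For each simple cell or hub cell with a broken edge or a vaccinated center, remove its terminal in $I_0$.
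\item For each broken edge between a vertex $w_\ell$ and a terminal, remove that terminal.
\item For each broken edge between a vertex $w_\ell$ and its leaf, remove one of the remaining terminals of that claw cell, if there is one.
\end{enumerate}
The resulting set $I_1$ is safe. The only point to check is the further unbroken edge in a claw cell that meets $I_1$. If the edge to the leaf is unbroken, it serves. Otherwise, the edge to the terminal removed in step 5 serves, because that terminal survived step 4.

Each $w_\ell\in D$ causes at most two removals, and each other vertex of $D$ causes at most one. The vertices $w_x$ and $w_{\bar x}$ together cause only three. So $2|X|$ removals are possible only if $D$ is proper. Hence $|I_1|\ge\Phi+1$.

The spine of $o^*$ has $(|X|+1)A$ vertices, each with a tooth. Divide it into $|X|+1$ blocks of $A$ consecutive vertices. Include in each block the spine edges between its vertices and its teeth. In $G$ these blocks are vertex-disjoint, so one of them contains no vaccinated vertex. Choose a terminal $u$ of this block, and attack any $\Phi$ vertices of $I_1\setminus\{u\}$.

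Suppose that the defender wins, and take $F$ from Lemma~\ref{lem:safe}. The tooth at $u$ is not in $F$, and no spine vertex is mixed. Following the spine, we see that none of the $A$ teeth of the block is in $F$. Since $F\subseteq\bigcup_oE_o$, we get $\lambda(F)\le(A+s_{o^*})-A<d$, a contradiction.
\end{proof}

\subsection{Complexity results}

\begin{thm}\label{th:subcubic}
For every fixed $g$, MCN is $\Sth$-complete on connected bipartite subcubic graphs that have girth at least $g$ and whose vertices of degree three are at distance at least $g$ from each other.
\end{thm}
\begin{proof}
The question has the form $\exists D\,\forall I\,\exists P$ followed by a polynomial-time test, so MCN is in $\Sth$. For hardness, apply the construction with $q\ge g$. By Property~\ref{prop:shape} and Lemma~\ref{lem:qoss}, it remains to show that the two instances have the same answer.

Let the QOSS instance be a \emph{Yes} instance, and take the proper vaccination for an assignment of $X$ that witnesses this. Suppose that the attacker has a winning attack. Enlarging an attack never helps the defender, so he has one of size $\Phi$. It is proper by Lemma~\ref{lem:attack}. Its assignment has a solution, which contradicts Lemma~\ref{lem:proper}.

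Conversely, let $D$ witness that the MCN instance is a \emph{Yes} instance. By Lemma~\ref{lem:vacc}, $D$ is the proper vaccination for an assignment of $X$. For every assignment of $Y$, the defender wins against the corresponding proper attack, so Lemma~\ref{lem:proper} gives a solution.
\end{proof}

\begin{thm}\label{th:trees}
MCN is $\Stwo$-complete on subcubic trees, and on every class of bounded treewidth that contains them.
\end{thm}
\begin{proof}
Membership follows from Lemma~\ref{lem:tw}. QOSS with $R=\emptyset$ is $\Stwo$-hard, and on these instances the same reduction produces a subcubic tree.
\end{proof}

\begin{cor}\label{cor:sub}
On the graphs of Theorem~\ref{th:subcubic}, {\sc Attack-Protect} is $\Stwo$-complete and {\sc Protect} is NP-complete. On subcubic trees, {\sc Attack-Protect} is NP-complete.
\end{cor}
\begin{proof}
Membership follows from the definitions and Lemma~\ref{lem:tw}. If $X=\emptyset$, then $\Omega=0$, and a winning attack exists exactly for the \emph{No} instances of QOSS. If also $Y=\emptyset$, fix the attack $I=U$ and use Lemma~\ref{lem:proper}. Lemma~\ref{lem:qoss} now gives all three claims.
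\end{proof}

Replacing each edge by two opposite arcs shows that the unitary directed {\sc Attack-Protect} problem, whose level was left open in~\cite{NCH}, is $\Stwo$-complete even with in-degrees and out-degrees at most three.

\begin{rem}
The degree bound in both theorems is optimal unless the polynomial hierarchy collapses. Graphs of maximum degree two have treewidth at most two, so on them MCN is in $\Stwo$. Trees of maximum degree two are paths. A non-trivial instance on $P_n$ is described by five integers that are at most $n$, so MCN on paths reduces to a sparse language. By Mahaney's theorem~\cite{Mahaney}, it is not NP-hard unless $\mathrm P=\mathrm{NP}$.
\end{rem}

\section{Claw-free graphs and split graphs}\label{sec:dense}

Two more classes are needed for the classification by induced subgraphs. Both allow large cliques, and the reductions are shorter.

\subsection{MCN over claw-free graphs}

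\begin{thm}\label{th:claw}
MCN is $\Sth$-complete on graphs with no induced claw.
\end{thm}
\begin{proof}
Take a normalized QOSS instance and let $c=|X|+1$. We describe $G$ as a union of cliques, one for each \emph{node}. A vertex is either \emph{private} to one clique or lies in a \emph{bundle}, a set of vertices shared by exactly two cliques. Every neighborhood is then covered by two cliques, so $G$ is claw-free.

The nodes are the items, a root $r$, and the following \emph{guards}: $r'$, a node $z_y$ for each $y\in Y$, and nodes $p_\ell,p'_\ell$ for each literal $\ell$ over $X$. The bundles are pairwise disjoint and are as follows.
\begin{itemize}
\item Bundles of $c$ vertices join $r$ to $r'$, and $o$ to $o'$ for each $(o,o')\in R$.
\item For $y\in Y$, bundles of $c$ vertices join $z_y$ to $o_y$ and to $o_{\bar y}$.
\item For $x\in X$, a bundle of $c$ vertices joins $p_x$ to $p_{\bar x}$. For $\ell\in\{x,\bar x\}$, a bundle of $c$ vertices joins $p_\ell$ to $o_\ell$, and a bundle with a single vertex $w_\ell$ joins $p_\ell$ to $p'_\ell$.
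\item A bundle of $c\,(s_o+\mathrm{out}(o)-\mathrm{in}(o)-\chi_o)$ vertices joins $r$ to each item $o$. Here $\mathrm{out}$ and $\mathrm{in}$ are the degrees in the digraph $(O,R)$, and $\chi_o$ is $1$ for literal items and $0$ otherwise. This number is positive, since $s_o\ge|R|+3$.
\end{itemize}
Let $N$ be the number of vertices in bundles, and set
\[
\Omega=|X|,\qquad\Phi=1+|Y|+3|X|,\qquad\Lambda=cd,\qquad M=N+\Omega+\Lambda+1,\qquad K=Md .
\]
Item $o$ has $Ms_o$ private vertices, each guard has $Md$, and $r$ has none. An attack \emph{hits} a node if it meets its clique. Proper vaccinations are defined as before, using the new vertices $w_\ell$.

For $S\subseteq O$, let $\nu(S)$ count the pairs $(o,o')\in R$ with $o\in S$ and $o'\notin S$. Summing the sizes above, the bundles with exactly one end in $S$ contain
\begin{equation}\label{eq:cut}
c\,\bigl(s(S)+2\nu(S)\bigr)
\end{equation}
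vertices in total.

Let the QOSS instance be a \emph{Yes} instance, and take the proper vaccination for a witnessing assignment. If some guard is not hit, the defender protects the unvaccinated vertices of its bundles. There are at most $3c\le\Lambda$ of them, and she saves $Md$ vertices. So assume that all guards are hit.

Consider $r'$, the guards $z_y$, and the guards $p_\ell,p'_\ell,p'_{\bar\ell}$ for each false literal $\ell$ over $X$. No two of these $\Phi$ cliques share an unvaccinated vertex. Hence each contains exactly one attacked vertex, and no other vertex is attacked. The only items that can be hit are thus the items of false literals over $X$ and at most one of $o_y,o_{\bar y}$ for each $y$. Assign $Y$ so that all hit items belong to false literals, and take a solution $S$. By~\eqref{eq:cut}, the defender can protect all bundles leaving $S$. This saves its $Md$ private vertices.

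For the converse, suppose that the defender wins against an attack that hits $r$ and all guards. Let $S$ be the set of nodes whose cliques contain no infected vertex. These nodes are items that are not hit. In every other clique, only vertices of $D\cup P$ are saved. Hence $Md\le Ms(S)+N+\Omega+\Lambda$, and $s(S)\ge d$. Also, all bundles leaving $S$ lie in $D\cup P$, so~\eqref{eq:cut} is at most $\Omega+\Lambda<c(d+1)$. It follows that $S$ is closed and $s(S)=d$.

Now let $D$ witness a \emph{Yes} instance of MCN. Each bundle of $c$ vertices and each non-empty set of private vertices of a node contains an unvaccinated vertex. Suppose that $D$ is not proper. Then $w_x,w_{\bar x}\notin D$ for some $x$, and attacking these two vertices hits the four guards of $x$. Three attacks hit the four guards of any other variable in $X$, one attack hits $r$ and $r'$, and $|Y|$ attacks hit the $z_y$. One attack remains to hit $o^*$. Then $s(S)\le A<d$, a contradiction.

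So $D$ is proper. Given an assignment of $Y$, attack a vertex in the bundle between $r$ and $r'$, and one in the bundle between each $z_y$ and the item of its false literal. For each false literal $\ell$ over $X$, attack $w_{\bar\ell}$, a private vertex of $p'_\ell$, and a vertex in the bundle between $p_\ell$ and $o_\ell$. These $\Phi$ vertices hit $r$, all guards and all items of false literals. The set $S$ above is therefore a solution.
\end{proof}

\subsection{MCN over split graphs}

A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.

\begin{thm}\label{th:split}
MCN is $\Sth$-complete on split graphs.
\end{thm}
\begin{proof}
Take $\exists X\,\forall Y\,\exists Z\,\varphi$, where $\varphi$ is in 3CNF with $m$ non-empty clauses. After adding unused variables, $|Y|\ge1$ and $|Z|\ge2$. We list weighted sets of literals.
\begin{itemize}
\item For each clause, each assignment of its variables that satisfies it gives a set of weight $1$. There are at most $7m$ such sets.
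\item Weight $\delta=7m+1$ goes to each pair of literals from two different variables of $X$, each pair of literals from two different variables of $Z$, and each pair $\{y,\bar y\}$ with $y\in Y$.
\item Each single literal over $Y$ has weight $\beta$, one more than the total weight listed above.
\item Each single literal over $X$ has weight $\alpha$, one more than the total weight in the three previous items.
\end{itemize}
For a set $S$ of literals, let $f(S)$ be the total weight of the listed sets contained in $S$. Put
\[
\Theta=\alpha|X|+\beta|Y|+\delta\left(\tbinom{|X|}2+\tbinom{|Z|}2\right)+m,
\]
\[
\Omega=|X|,\qquad\Phi=|X|+|Y|,\qquad\Lambda=|Y|+|Z|,\qquad M=\Omega+\Phi+\Lambda+1,\qquad K=M\Theta-\Phi .
\]
The clique of $G$ consists of the literals. A listed set of weight $\omega$ gives $M\omega$ independent vertices, each adjacent exactly to the members of that set.

Let $S$ be the set of literals in $D\cup P$. At least $Mf(S)-\Phi$ vertices are saved. If a literal is attacked, at most $Mf(S)+\Omega+\Lambda$ are saved. So $f(S)\ge\Theta$ is sufficient for saving $K$ vertices, and it is necessary whenever a literal is attacked.

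Suppose that the formula is true, and vaccinate the true literals of a witnessing assignment of $X$. If another literal over $X$ is unattacked, protecting it gives $f(S)\ge\alpha(|X|+1)\ge\Theta$. If $|Y|+1$ literals over $Y$ are unattacked, protecting them gives $f(S)\ge\alpha|X|+\beta(|Y|+1)\ge\Theta$. Otherwise, the attack consists of the unvaccinated literals over $X$ and exactly $|Y|$ literals over $Y$. Protect the other $|Y|$ literals over $Y$. If they include a complementary pair, also protect any assignment of $Z$, which gives $f(S)\ge\Theta-m+\delta$. If not, they form an assignment of $Y$. Protecting a satisfying assignment of $Z$ then gives $f(S)=\Theta$.

Conversely, let $D$ witness a \emph{Yes} instance. If $D$ had fewer than $|X|$ literals over $X$, attacking $|X|+1$ such literals would force $f(S)<\alpha|X|$. So $D$ consists of $|X|$ literals over $X$. Given an assignment of $Y$, attack its false literals and all unvaccinated literals over $X$. Consider a reply with $f(S)\ge\Theta$.

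By the choice of $\beta$, the set $S$ contains all true literals over $Y$, and hence at most $|Z|$ literals over $Z$. It thus contains at most $\binom{|X|}2+\binom{|Z|}2$ of the pairs of weight $\delta$. Since $\delta>7m$, equality must hold. This means that $D$ is an assignment of $X$ and that the literals of $S$ over $Z$ are an assignment of $Z$. Now $S$ contains at most one set of weight $1$ for each clause, and it must contain $m$ of them. So $S$ satisfies $\varphi$.
\end{proof}

\begin{cor}
{\sc Attack-Protect} is $\Stwo$-complete on claw-free graphs and on split graphs. {\sc Protect} is NP-complete on claw-free graphs.
\end{cor}
\begin{proof}
Take $X=\emptyset$ in the two reductions, as in Corollary~\ref{cor:sub}. For {\sc Protect}, take $X=Y=\emptyset$ in Theorem~\ref{th:claw} and attack the vertex shared by $r$ and $r'$.
\end{proof}

\section{Forbidden subgraphs: limits of third-level hardness}\label{sec:limits}

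We now combine the reductions with upper bounds. In each theorem below, the two outcomes exclude each other unless $\Stwo=\Sth$.

\subsection{Subgraphs}

Let $\mathcal S$ be the set of graphs in which every component is a path or a subdivided claw. For every $H\in\mathcal S$, the graphs with no subgraph isomorphic to $H$ have bounded treewidth; see~\cite[Theorem 3]{Framework}.

\begin{thm}\label{th:subgraph}
Let $\mathcal H$ be a finite set of graphs. On graphs with no subgraph in $\mathcal H$, MCN is in $\Stwo$ if $\mathcal H\cap\mathcal S\ne\emptyset$, and is $\Sth$-complete otherwise.
\end{thm}
\begin{proof}
The first case follows from Lemma~\ref{lem:tw}. In the second case, each $H\in\mathcal H$ has a cycle, a vertex of degree at least four, or a component with two vertices of degree three. Choose $g$ larger than the order of every member of $\mathcal H$. Then no graph in the class of Theorem~\ref{th:subcubic} has a subgraph in $\mathcal H$.
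\end{proof}

\subsection{Induced subgraphs}

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Every $P_4$-free graph with at least two vertices is the disjoint union or the join of two smaller $P_4$-free graphs~\cite{Cographs}.

\begin{lem}\label{lem:cograph}
{\sc Protect} is solvable in polynomial time on $P_4$-free graphs.
\end{lem}
\begin{proof}
Along the decomposition, we compute the largest number of vertices that can be saved with each budget $j$. In a graph without attacked vertices, all vertices are saved. For a disjoint union, try all divisions of the budget. For the join of $G_1$ and $G_2$, assume that $G_1$ contains an attacked vertex. One option is to protect all of $G_2$, if this is feasible, and to solve $G_1$ with the remaining budget. Under any other protection, both sides contain an infected vertex, so only protected vertices are saved. The second option is thus to protect as many unattacked vertices as $j$ allows.
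\end{proof}

\begin{thm}\label{th:induced}
Let $H$ be a graph. On $H$-free graphs, MCN is in $\Stwo$ if $H$ is an induced subgraph of $P_4+kP_1$ for some $k$, and is $\Sth$-complete otherwise.
\end{thm}
\begin{proof}
Suppose that $H$ is an induced subgraph of $P_4+kP_1$, where $k\ge1$ is fixed. If $\Phi<k+3$, there are polynomially many attacks. We can then guess $D$ together with a reply to every attack.

Let $\Phi\ge k+3$. Guess $D$, and let $n'$ be the order of $G-D$. If $G-D$ is $P_4$-free, then by Lemma~\ref{lem:cograph} the claim that the defender wins against every attack is a coNP statement. Otherwise, take an induced $P_4$ in $G-D$ and a maximal independent set of the vertices of $G-D$ outside its closed neighborhood. This independent set has fewer than $k$ vertices, and together with the $P_4$ it dominates $G-D$. So the attacker can attack a dominating set of size $\min\{\Phi,n'\}$, after which only $D\cup P$ is saved. The defender then saves
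\[
|D|+\min\bigl\{\Lambda,\ n'-\min\{\Phi,n'\}\bigr\}
\]
vertices, and she can save this many against any attack. It suffices to compare this number with $K$. Hence MCN is in $\Stwo$.

For hardness, we use the usual case distinction for $H$-free graphs. If $H$ has a cycle, apply Theorem~\ref{th:subcubic} with $g>|V(H)|$. If $H$ is a forest with a vertex of degree at least three, it has an induced claw, and Theorem~\ref{th:claw} applies. If $H$ has an induced $2P_2$, then Theorem~\ref{th:split} applies, because split graphs are $2P_2$-free. In the remaining case, $H$ is a disjoint union of paths, at most one of which has an edge, and that path has at most four vertices. Then $H$ is an induced subgraph of some $P_4+kP_1$.
\end{proof}

\begin{rem}
We do not determine the exact level of MCN on planar graphs. Theorem~\ref{th:trees} gives $\Stwo$-hardness there, but the requirements used for the third level make the skeleton non-planar in general.
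\end{rem}

\end{document}
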